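\documentclass[a4paper,11pt,oneside]{amsbook}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Mi}{\mathbb M}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Li}{\mathcal L}
\newcommand{\Conf}{\mathrm{Conf}}

\numberwithin{section}{chapter}
\newtheorem{prop}{Proposition}[chapter]
\newtheorem{fact}[prop]{Fact}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title{Short proofs of the universality theorems for linkages in homogeneous surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kourganoff showed that every semi-algebraic set is a partial configuration space of a linkage in the Minkowski plane, and that the same holds for compact semi-algebraic sets in the hyperbolic plane and in spheres. We give short, self-contained proofs of these three theorems, including their assertions about trivial coverings. The proofs share one normal form for polynomial equations, in which all the unknowns are positive. In the Minkowski plane, each equation of this form is imposed by a single bar. In the curved spaces, the equations only require a mechanism which keeps three points aligned. We also find that a single copy of an algebraic set can be obtained in the Minkowski plane, and that the covering assertion fails in spheres of even dimension.
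\end{abstract}

\maketitle

\chapter{Introduction and generalities}

A \emph{linkage} is a finite graph with prescribed edge lengths, some of whose vertices are fixed at given points of a space $\mathcal M$. One thinks of the edges as rigid bars and of the vertices as hinges. A \emph{realization} is a way of placing the vertices in $\mathcal M$ which respects these data, and the realizations of $\Li$ form its \emph{configuration space} $\Conf_{\mathcal M}(\Li)$. If one only records the positions of the vertices in a list $W$, one gets the \emph{partial configuration space} $\Conf^W_{\mathcal M}(\Li)$, together with a restriction map
\[ \Conf_{\mathcal M}(\Li)\longrightarrow \Conf^W_{\mathcal M}(\Li). \]
In this paper, $\mathcal M$ is the Minkowski plane $\Mi$, the hyperbolic plane $\Hy^2$, or a sphere $\Sp^d$.

\section{Some historical background}

\noindent{\it Euclidean linkages.}
The subject goes back to Kempe's method~\cite{kempe} for drawing plane algebraic curves. Following lectures of Thurston, Kapovich and Millson~\cite{km} proved that each compact algebraic set is trivially covered by the configuration space of a planar linkage. King described the partial configuration spaces in the plane~\cite{king1} and in higher dimensions~\cite{king2}. Elementary treatments of the case of plane curves are given by Power~\cite{power}.

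\medskip\noindent{\it Other geometries.}
Mn\"ev's theorem on point and line arrangements~\cite{mnev} yields universality statements for linkages in $\R P^2$ and, up to finite coverings, in $\Sp^2$ (see~\cite{km}). The partial configuration spaces in $\Mi$, $\Hy^2$ and $\Sp^d$ were determined by Kourganoff~\cite{kou}, and we know of no later proof of his results. He builds, separately in each geometry, a tower of mechanisms which ends with an adder, a multiplier and a linkage computing a given polynomial. In the Minkowski plane this takes thirteen kinds of linkages. Our purpose is to prove the same theorems without these towers.

\section{Results}

The terms used below are defined in Sections~\ref{secAlg} and~\ref{secGen}.

\medskip\noindent{\it Minkowski planar linkages.}

\begin{thm}\label{thmMink}
Every semi-algebraic set $A\subseteq\Mi^n$ equals $\Conf^W_{\Mi}(\Li)$ for some linkage $\Li$ whose edges have length $0$ or $1$. If $A$ is algebraic, we may require the restriction map $\Conf_{\Mi}(\Li)\to A$ to be a bijection whose inverse is given by regular functions. In particular it is a smooth trivial covering, with one sheet.
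\end{thm}

In~\cite{kou}, the covering has finitely many sheets and the lengths may be positive, zero or imaginary. It is asked there whether one sheet is enough, and whether real lengths are enough. In $\Mi$ both answers are yes, provided that zero counts as a real length.

\medskip\noindent{\it Hyperbolic planar linkages.}

\begin{thm}\label{thmHyp}
Every compact semi-algebraic set $A\subseteq(\Hy^2)^n$ equals $\Conf^W_{\Hy^2}(\Li)$ for some linkage $\Li$. If $A$ is algebraic, we may require the restriction map $\Conf_{\Hy^2}(\Li)\to A$ to be a smooth finite trivial covering.
\end{thm}

The differential universality theorems follow in the usual way.

\begin{corollary}
The interior of any compact smooth manifold with boundary is diffeomorphic to the configuration space of a linkage in $\Mi$. Any closed smooth manifold is diffeomorphic to a partial configuration space of a linkage in $\Hy^2$ whose restriction map is a smooth finite trivial covering.
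\end{corollary}

\begin{proof}
These manifolds are diffeomorphic to nonsingular algebraic subsets of some $\R^n$, by the theorems of Akbulut and King~\cite{ak} and of Tognoli~\cite{tognoli} respectively. Embed $\R^n$ in $\Mi^n$, or in a product of $n$ half-planes, by $(x_i)_i\mapsto((x_i,1))_i$, and apply Theorem~\ref{thmMink} or~\ref{thmHyp}.
\end{proof}

\noindent{\it Spherical linkages.}

\begin{thm}\label{thmSph}
For $d\ge2$, every compact semi-algebraic set $A\subseteq(\Sp^d)^n$ equals $\Conf^W_{\Sp^d}(\Li)$ for some linkage $\Li$.
\end{thm}

Whether the restriction map can be made a covering when $A$ is algebraic is left open in~\cite{kou}. For even $d$, in general it cannot (Proposition~\ref{propObs}). This observation is not used in the proofs of the theorems.

\medskip\noindent{\it Some questions.}
We do not know whether one sheet is enough in $\Hy^2$, whether the edges of length zero can be avoided in Theorem~\ref{thmMink}, or whether coverings can be obtained in spheres of odd dimension.

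\section{Ingredients of the proofs}

\noindent{\it Positive unknowns.}
Much of the work in~\cite{kou} goes into repairing mechanisms which degenerate for some inputs, for instance when one inverts zero or when two joints meet. We deal with this once, on the algebraic side. Any algebraic set is described by equations
\[ a+b=c \qquad\text{and}\qquad \frac1a+\frac1b=\frac1c \]
all of whose solutions are positive (Proposition~\ref{propNormal}). So we only need to impose these two equations, and only on positive numbers.

\medskip\noindent{\it The Minkowski case.}
In lightlike coordinates, a bar of length $1$ says that one difference is the inverse of another. Both equations have this form.

\medskip\noindent{\it The curved cases.}
Both equations can be expressed by alignments of points, and for positive numbers all these points lie in one triangle (Proposition~\ref{propStaudt}). This triangle may be drawn in the Klein disc or on the sphere. It remains to align three points, and to connect the vertices of $W$ to the triangle. In $\Hy^2$ we connect them by two central projections. In $\Sp^d$ we first reduce to a small cap, by extending geodesics.

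\medskip\noindent{\it Earlier ideas which we use.}
Computing with alignments is von Staudt's method, on which~\cite{mnev} and the projective part of~\cite{km} rely; so is, in~\cite{km}, the use of bars of length $\pi/2$ to express incidence. Normal forms with positive unknowns are familiar from the existential theory of the reals~\cite{shor,dkmr}, as is the reduction to sums and inverses~\cite{aam}. Squaring by means of inverses appears in~\cite{km}. From~\cite{kou} we take the remark that two bars of length zero confine a vertex to a lightlike line, and the hyperbolic Peaucellier cell with its two auxiliary arms. Several cells are mounted on a common frame in~\cite{kou} and~\cite{power}. Everything we need about these mechanisms is proved below.

\section{Algebraic and semi-algebraic sets}\label{secAlg}

An \emph{algebraic} subset of $\R^N$ is the common zero set of finitely many polynomials. A \emph{semi-algebraic} set is the image of an algebraic set under a projection $\pi$ onto the first coordinates. By the Tarski--Seidenberg theorem, this agrees with the usual definition by inequalities~\cite[Chapter~2]{bcr}. As in~\cite{kou}, these words apply to subsets of $\mathcal M^n$ by viewing $\Mi$ as $\R^2$, $\Hy^2$ as the upper half-plane in $\R^2$, and $\Sp^d$ as the unit sphere of $\R^{d+1}$. A \emph{regular function} on an algebraic set $B$ is a quotient of polynomials whose denominator has no zero on $B$.

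The next statement is standard (compare~\cite{king1,kou}).

\begin{prop}\label{propCompact}
A compact semi-algebraic set $A$ is the projection of a compact algebraic set.
\end{prop}

\begin{proof}
By the finiteness theorem~\cite[Theorem~2.7.2]{bcr}, a closed semi-algebraic set is a finite union of sets of the form $\{P_1\ge0,\dots,P_m\ge0\}$, where the $P_j$ are polynomials. We may use the same $m$ for all of them. For $A$, each of these sets is compact, and is the projection of the compact algebraic set $\{(x,y)\mid y_j^2=P_j(x)\text{ for all }j\}$. Take the union of these algebraic sets.
\end{proof}

\begin{definition}
An \emph{elementary system} is a finite system of equations of the forms $a+b=c$ and $1/a+1/b=1/c$, where each of the \emph{letters} $a,b,c$ is an unknown or a positive constant. Its \emph{solutions} are taken among the nonzero real numbers.
\end{definition}

\begin{prop}\label{propNormal}
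Let $f_1,\dots,f_k$ be positive regular functions on an algebraic set $B\subseteq\R^N$. There are further positive regular functions $f_{k+1},\dots,f_m$ on $B$ such that $f=(f_1,\dots,f_m)$ is a bijection from $B$ onto the set of solutions of an elementary system.
\end{prop}

\begin{proof}
Write $f_i=P_i/Q_i$, with $Q_i$ nowhere zero on $B$. Take unknowns $a_1,\dots,a_k$, $u_1,\dots,u_N$, $v_1,\dots,v_N$, and let $x$ stand for $u-v$. Consider the equations of $B$ in $x$, together with
\[ v_j=x_j^2+1,\qquad Q_i(x)\,a_i=P_i(x). \]
The real solutions of this system correspond bijectively to the points $x\in B$. Each unknown is then a positive regular function on $B$, since $a_i=f_i$, $v_j=x_j^2+1$ and $u_j=x_j^2+x_j+1$. We rewrite the system in three steps, each of which preserves these two properties.

\smallskip\noindent{\bf Step 1.}
Expand each equation in the unknowns, move the negative terms to the other side, and add $1$ to both sides. It now reads $F=G$, where $F$ and $G$ are nonzero polynomials with positive coefficients. Evaluate $F$ and $G$ by successive sums and products of letters, with a new unknown for each intermediate result, and write the final equality as $F\cdot1=G$. All equations now have the form $a+b=c$ or $ab=c$.

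\smallskip\noindent{\bf Step 2.}
Replace $ab=c$ by $(a+b)^2=a^2+b^2+c+c$, again naming the intermediate results. All equations now have the form $a+b=c$ or $a^2=c$.

\smallskip\noindent{\bf Step 3.}
Replace $a^2=c$ by
\[ a+1=p,\qquad a+c=q,\qquad \frac1p+\frac1q=\frac1a, \]
with new unknowns $p,q$. For nonzero numbers these equations give $q=a(a+1)$, hence $c=a^2$. Conversely, if $a>0$ and $c=a^2$, they hold with $p=a+1>0$ and $q=a+c>0$. Since all the solutions were positive before this step, none is lost.
\end{proof}

\section{Generalities on linkages}\label{secGen}

We write $\delta$ for the distance in $\mathcal M$. In $\Mi$, with coordinates $(x,t)$, it is the nonnegative or imaginary number such that $\delta^2=(x-x')^2-(t-t')^2$. A realization of $\Li$ sends each fixed vertex to its assigned point, and the ends of each edge of length $l$ to points at distance $l$. We use the same symbol for a vertex and for its position. In all our linkages, every vertex is linked by a path to a fixed vertex. The graph can therefore be made connected, when it is not already so, by joining the fixed vertices with edges of the appropriate lengths.

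A map defined on a subset of a manifold is \emph{smooth} if it extends smoothly to a neighborhood of that subset. A smooth map $Y\to S$ is a \emph{smooth finite trivial covering} if it has smooth sections $\sigma_1,\dots,\sigma_k$, with $k\ge1$, such that the fiber over each $s\in S$ consists of the $k$ distinct points $\sigma_j(s)$.

\begin{definition}
Consider a linkage with $n$ distinguished vertices, called \emph{inputs}, which are not fixed and are pairwise non-adjacent. It \emph{enforces} a set $R\subseteq\mathcal M^n$ if the tuple of inputs lies in $R$ in every realization. It is \emph{regular over} $S\subseteq R$ if the realizations whose inputs lie in $S$ form a smooth finite trivial covering of $S$.
\end{definition}

To \emph{attach} such a linkage to $n$ distinct vertices of another one is to take a new copy of it and identify its inputs with these vertices.

\begin{fact}\label{factComb}
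Let $\Li$ be obtained from $\Li_0$ by attaching linkages $\Li_1,\dots,\Li_s$ to tuples $\tau_1,\dots,\tau_s$ of vertices of $\Li_0$. Assume that $\Li_j$ enforces $R_j$ and is regular over $S_j$. Then the image of $\Conf_{\mathcal M}(\Li)\to\Conf_{\mathcal M}(\Li_0)$ lies in the set where $\tau_j\in R_j$ for all $j$. This map is a smooth finite trivial covering over the set where $\tau_j\in S_j$ for all $j$.
\end{fact}

\begin{proof}
The attached linkages only share vertices of $\Li_0$. To extend a realization of $\Li_0$ is thus to choose, independently for each $j$, a realization of $\Li_j$ with the given inputs.
\end{proof}

\section{Alignments in the projective plane}

In $\R P^2$, write $(x,y)$ for the point $[x:y:1]$, and set
\[ O=(0,0),\qquad X_\infty=[1:0:0],\qquad Y_\infty=[0:1:0],\qquad D_\infty=[1:1:0]. \]
Let $T=\{[x:y:w]\mid x,y,w\ge0\}$, a closed triangle with corners $O$, $X_\infty$, $Y_\infty$. We call three points \emph{aligned} if they are \emph{pairwise distinct} and lie on a line.

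\begin{prop}\label{propStaudt}
Given an elementary system, there is a finite set of vertices, some of them fixed at points of $T$, and a list of triples of distinct vertices, with the following properties. The placements of the vertices in $\R P^2$ for which all the triples are aligned correspond bijectively to the solutions of the system. The placement depends smoothly on the solution, and lies in $T$ if the solution is positive. For each unknown $a$, there are vertices $X_a$ and $D_a$ placed at $(a,0)$ and $(a,a)$.
\end{prop}

\begin{proof}
Fix vertices at $O$, $X_\infty$, $Y_\infty$, $D_\infty$. For each letter $a$, take three vertices $X_a,Y_a,D_a$ and the triples
\[ (O,X_a,X_\infty),\quad (O,Y_a,Y_\infty),\quad (O,D_a,D_\infty),\quad (X_a,D_a,Y_\infty),\quad (Y_a,D_a,X_\infty). \]
They are aligned exactly when $X_a=(a,0)$, $Y_a=(0,a)$ and $D_a=(a,a)$ for some nonzero real number $a$. If the letter is a constant, fix $D_a$ accordingly.

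For an equation $1/a+1/b=1/c$, take the triple $(X_a,D_c,Y_b)$. Its points are distinct, and the line $X_aY_b$ has equation $x/a+y/b=1$. So the triple is aligned exactly when the equation holds.

For an equation $a+b=c$, take a new vertex $M$ and the triples
\[ (M,X_c,Y_\infty),\qquad (M,Y_b,X_\infty),\qquad (M,X_a,D_\infty). \]
The first two are aligned exactly when $M=(c,b)$. The third is then aligned exactly when $c-a=b$.

The remaining assertions can be read off from these coordinates.
\end{proof}

\chapter{Linkages in the Minkowski plane}

This chapter contains the proof of Theorem~\ref{thmMink}.

\section{Generalities on the Minkowski plane}

We use the lightlike coordinates $y=x+t$ and $z=x-t$ throughout. An edge of length $l$ between $(y,z)$ and $(y',z')$ imposes
\[ (y-y')(z-z')=l^2. \]
An edge of length $0$ is called \emph{null}.

\begin{fact}\label{factNull}
A point $(y,z)$ is at distance zero from both $(a,0)$ and $(a,1)$ if and only if $y=a$. It is at distance zero from both $(0,b)$ and $(1,b)$ if and only if $z=b$.
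\end{fact}

\begin{proof}
The first condition reads $(y-a)z=(y-a)(z-1)=0$. The second is symmetric.
\end{proof}

\section{Elementary linkages}\label{secRulers}

Fix four vertices at $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$.

\subsection{The ruler}
A \emph{$y$-ruler} consists of two new vertices joined by a null edge. The first is joined by null edges to $(0,0)$ and $(1,0)$, and the second to $(0,1)$ and $(1,1)$. By Fact~\ref{factNull} they lie on the lines $z=0$ and $z=1$, and the edge between them says that they have the same $y$. Their possible positions are therefore $(a,0)$ and $(a,1)$, where $a$ is any real number, the \emph{value} of the ruler. To give a ruler a constant value, we fix its first vertex. Exchanging $y$ and $z$ defines \emph{$z$-rulers}.

\subsection{The crossing}
Given a $y$-ruler of value $a$ and a $z$-ruler of value $b$, their \emph{crossing} is a new vertex joined by null edges to their four vertices. By Fact~\ref{factNull}, it has exactly one position, namely $(a,b)$.

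Given $y$-rulers of values $a,a'$ and $z$-rulers of values $b,b'$, create crossings at $(a,b)$ and $(a',b')$ and join them by an edge of length $1$. This imposes the equation
\[ (a-a')(b-b')=1 \tag{$*$} \]
and nothing else.

\section{End of the proof of Theorem~\ref{thmMink}}

Write $A=\pi(B)$, where $B$ is algebraic and $\pi$ is the projection onto the coordinates $y_1,z_1,\dots,y_n,z_n$. If $A$ is algebraic, take $B=A$. Apply Proposition~\ref{propNormal} to the positive regular functions
\[ a_i=y_i^2+y_i+1,\qquad b_i=y_i^2+1,\qquad c_i=\frac1{z_i^2+z_i+1},\qquad d_i=\frac1{z_i^2+1}, \]
and give the same names to the corresponding unknowns of the elementary system.

For each letter $a$ of this system, take a $y$-ruler of value $a$ (constant if the letter is), and a $z$-ruler whose value we call $a^*$. For each $i$, take a $y$-ruler of value $\eta_i$, a $z$-ruler of value $\zeta_i$, and their crossing $w_i$. Impose the following equations, which have the form $(*)$ once we add a ruler of each kind with constant value $0$:
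\[
\begin{array}{ll}
a\,a^*=1 & \text{for each letter } a,\\[2pt]
(c-a)\,b^*=1 & \text{for each equation } a+b=c,\\[2pt]
b\,(c^*-a^*)=1 & \text{for each equation } 1/a+1/b=1/c,\\[2pt]
(a_i-\eta_i)\,b_i^*=1,\quad d_i\,(c_i^*-\zeta_i)=1\qquad & \text{for } i=1,\dots,n.
\end{array}
\]
The first line says that $a\ne0$ and $a^*=1/a$. The next two are then equivalent to the elementary system. The last one says that $\eta_i=a_i-b_i$ and $\zeta_i=1/c_i-1/d_i$.

Hence the realizations of the resulting linkage correspond bijectively to the points of $B$. Under this correspondence, each coordinate of each vertex is a regular function on $B$, and $w_i=(y_i,z_i)$. With $W=(w_1,\dots,w_n)$, the restriction map is thus identified with $\pi\colon B\to A$. This proves both assertions. \qed

\chapter{Linkages in the hyperbolic plane}

This chapter contains the proof of Theorem~\ref{thmHyp}.

\section{Generalities on the hyperbolic plane}

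We use two classical models. In the \emph{Poincar\'e disc} $\{|z|<1\}$, the hyperbolic circles are the Euclidean circles contained in the disc, and the geodesics are the diameters and the arcs orthogonal to the unit circle. In the \emph{Klein disc}, the geodesics are the chords, so that alignment in $\Hy^2$ is alignment in $\R P^2$. The point $(x,y)$ of the half-plane has Klein coordinates
\[ \left(\frac{2x}{x^2+y^2+1},\ \frac{x^2+y^2-1}{x^2+y^2+1}\right), \]
which are regular functions of $(x,y)$.

\section{Elementary linkages}

\subsection{The arm}
An \emph{arm} is a path of two edges, of lengths $r>s>0$, whose ends $p,q$ are the inputs. It enforces $p\neq q$. When $r-s<\delta(p,q)<r+s$, the circles of radii $r$ and $s$ about $p$ and $q$ meet transversally in two points, one on each side of the oriented geodesic $pq$. So the arm is regular over this range, with two sheets. Taking $r+s$ large and $r-s$ small, we obtain:

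\begin{fact}\label{factArm}
For any compact set of pairs of distinct points, there is an arm which is regular over it.
\end{fact}

\subsection{The alignment linkage}

\begin{prop}\label{propAlign}
For any compact set $S$ of aligned triples of $\Hy^2$, there is a linkage with three inputs which enforces alignment and is regular over $S$.
\end{prop}

\begin{proof}
Call the inputs $p,x_1,x_2$. We work in the Poincar\'e disc.

\smallskip\noindent{\bf The lengths.}
Choose $\alpha\in(1/2,1)$ so close to $1$ that
\[ \delta(0,\alpha)>\delta(0,1/2)+\delta(p,x_i)\qquad\text{for all }(p,x_1,x_2)\in S\text{ and }i=1,2. \]
Let $k=\alpha/4$, and let $\iota(z)=k/\bar z$ be the inversion with center $0$ and power $k$. Define $l>r>0$ by $l-r=\delta(0,1/4)$ and $l+r=\delta(0,\alpha)$. A hyperbolic circle of radius $r$ whose center is at distance $l$ from $0$ is a rotated copy of the Euclidean circle with diameter $[1/4,\alpha]$. The power of the point $0$ with respect to it is $k$, so it is invariant under $\iota$.

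Let $\Gamma$ be the Euclidean circle with diameter $[1/2,2]$. Its part $\gamma$ inside the disc is the geodesic perpendicular to the real axis at $1/2$. The image $C=\iota(\Gamma)$ has diameter $[k/2,2k]$, and $2k<1/2$. So $C$ is a hyperbolic circle, whose center $q_0$ lies in the interval $(0,1/2)$. Let $\rho$ be its radius.

\smallskip\noindent{\bf The linkage.}
Add two vertices $o,q$, and edges $oq$, $qp$, $op$ of lengths $\delta(0,q_0)$, $\delta(q_0,1/2)$, $\delta(0,1/2)$. For each of the two inputs $x\in\{x_1,x_2\}$, add a \emph{cell}: three new vertices $b,c,x'$, with edges
\[ ob,\ oc\ \text{ of length }l,\qquad xb,\ xc,\ x'b,\ x'c\ \text{ of length }r,\qquad qx'\ \text{ of length }\rho. \]
Call this linkage $\Li_0$. A realization of $\Li_0$ is \emph{good} if the inputs are pairwise distinct, and $b\neq c$ and $x\neq x'$ in both cells.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15, v/.style={circle,fill=black,inner sep=0pt,minimum size=5pt}]
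\draw[dotted,thick] (4,-0.6) -- (4,3.8) node[right] {$\gamma$};
\node[v,label=left:$o$] (o) at (0,0) {};
\node[v,label=above left:$q$] (q) at (1.5,0) {};
\node[v,label=right:$p$] (p) at (4,0) {};
\node[v,label=left:$x'$] (y) at (2,1.5) {};
\node[v,label=right:$x$] (x) at (4,3) {};
\node[v,label=above:$b$] (b) at (2.4,3.05) {};
\node[v,label=below:$c$] (c) at (3.6,1.45) {};
\draw (o) -- (q) -- (p);
\draw (o) to[bend right=20] (p);
\draw (b) -- (o) -- (c);
\draw (x) -- (b) -- (y) -- (c) -- (x);
\draw (q) -- (y);
\draw[dashed] (b) -- (c);
\draw[dashed] (x) -- (y);
\end{tikzpicture}
\caption{The rod $oqp$ and one of the two cells, drawn schematically. The dashed segments will be replaced by arms.}
\end{figure}

\smallskip\noindent{\bf In a good realization, the inputs are aligned.}
Apply an isometry so that $o=0$ and $p=1/2$. The equality case of the triangle inequality gives $q=q_0$. In each cell, the points $0,x,x'$ are equidistant from the two distinct points $b$ and $c$. So they lie on one geodesic, which is a diameter. This diameter meets the circle of radius $r$ about $b$ in the two distinct points $x,x'$, and the power of $0$ with respect to this circle is $k$. Hence $x'=\iota(x)$. Since $x'\in C$, we get $x\in\gamma$. Thus $p,x_1,x_2$ all lie on $\gamma$.

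\smallskip\noindent{\bf The good realizations over $S$.}
Let $(p,x_1,x_2)\in S$. By the previous paragraph, $o$ must lie on the perpendicular at $p$ to the geodesic $px_1$. This leaves two positions, on the left and on the right, and each of them determines $q$. Choose one, and normalize again so that $o=0$ and $p=1/2$. Each $x\in\{x_1,x_2\}$ then lies on $\gamma$, and $1/2\le|x|<\alpha$ by the choice of $\alpha$. In particular $l-r<\delta(o,x)<l+r$. There are thus exactly two points at distance $l$ from $o$ and $r$ from $x$, one on each side of $ox$, and $b,c$ must be these points in one of the two orders. Finally, $x'$ must be $\iota(x)$. This position is admissible: it lies on $C$, it lies on the two $\iota$-invariant circles of radius $r$ about $b$ and $c$, and $|x'|\le2k<|x|$.

For each choice of sides, all these points depend smoothly on the inputs. So the good realizations over $S$ form a smooth trivial covering of $S$ with eight sheets. In particular they form a compact set.

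\smallskip\noindent{\bf Conclusion.}
On this compact set, each of the seven pairs required to be distinct ranges over a compact set of pairs of distinct points. Attach to each pair an arm given by Fact~\ref{factArm}. By Fact~\ref{factComb}, the resulting linkage has the required properties.
\end{proof}

\section{End of the proof of Theorem~\ref{thmHyp}}

Write $A=\pi(B)$ with $B$ compact and algebraic (Proposition~\ref{propCompact}), taking $B=A$ if $A$ is algebraic. Denote the components of $\pi$ by $\pi_1,\dots,\pi_n\colon B\to\Hy^2$. We work in the Klein disc, where the union $K$ of the sets $\pi_i(B)$ is compact.

\medskip\noindent{\it Placing the triangle.}
Choose a horizontal chord strictly above $K$, and two distinct points $O,D_\infty$ on it. Choose $X_\infty,Y_\infty$ in the disc and off this chord, with Euclidean midpoint $D_\infty$. The projective transformation
\[ [x:y:w]\longmapsto\frac{xX_\infty+yY_\infty+wO}{x+y+w} \]
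identifies $T$ with a triangle inside the disc, in agreement with the names of the four points. The open segment $OD_\infty$ consists of the points with $T$-coordinates $(a,a)$, $a>0$.

\medskip\noindent{\it Two projections.}
Choose distinct points $q_1,q_2$ of the disc at the same height, above the chord. We take them so close to the midpoint of $OD_\infty$ that every segment from $q_j$ to a point $x\in K$ crosses the open segment $OD_\infty$. This is possible because, as $q_j$ tends to the midpoint, so does the crossing point, uniformly in $x\in K$. Write $(g_j(x),g_j(x))$ for the $T$-coordinates of the crossing point.

The function $g_j$ is positive on $K$. It is a quotient of two affine functions of the Klein coordinates, which vanish on the lines $q_jO$ and $q_jD_\infty$, and these lines miss $K$. So $g_j\circ\pi_i$ is a positive regular function on $B$. Moreover, for $x\in K$ the lines $q_1x$ and $q_2x$ are distinct, since the horizontal line $q_1q_2$ misses $K$.

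\medskip\noindent{\it The linkage.}
Apply Proposition~\ref{propNormal} to the $2n$ functions $g_j\circ\pi_i$, and call the corresponding unknowns $a_{ij}$. Take the vertices and triples which Proposition~\ref{propStaudt} associates to the elementary system. Add fixed vertices at $q_1$ and $q_2$, free vertices $w_1,\dots,w_n$, and the triples
\[ (q_j,\ D_{a_{ij}},\ w_i),\qquad i=1,\dots,n,\quad j=1,2. \]
Let $Z$ be the set of placements of all these vertices in $\Hy^2$ for which all the triples are aligned.

The placements in $\R P^2$ which align the triples of Proposition~\ref{propStaudt} correspond bijectively to the points $\beta\in B$. They all lie in $T$, hence in $\Hy^2$. Given $\beta$, the two triples containing $w_i$ are aligned exactly when $w_i$ is the intersection point of the distinct lines $q_1\pi_i(\beta)$ and $q_2\pi_i(\beta)$, that is, when $w_i=\pi_i(\beta)$. We have thus a smooth bijection $B\to Z$, under which $W=(w_1,\dots,w_n)$ is placed at $\pi(\beta)$.

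Since $Z$ is compact, each triple ranges over a compact set of aligned triples. Attach to it the linkage of Proposition~\ref{propAlign} for this set, and call the result $\Li$. By Fact~\ref{factComb}, applied with a linkage $\Li_0$ without edges, $\Conf_{\Hy^2}(\Li)$ is a smooth finite trivial covering of $Z$. Hence $\Conf^W_{\Hy^2}(\Li)=\pi(B)=A$. If $B=A$, the restriction $Z\to A$ is the inverse of our smooth bijection, so $\Conf_{\Hy^2}(\Li)\to A$ is a smooth finite trivial covering. \qed

\chapter{Linkages in the sphere}

This chapter contains the proof of Theorem~\ref{thmSph}, for all $d\ge2$ at once. Let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$, and $E$ the span of $e_0,e_1,e_2$. We identify the projective plane of $E$ with $\R P^2$, so that the line through $we_0+xe_1+ye_2$ is $[x:y:w]$.

\section{Elementary linkages}

\subsection{The subspace linkage}
An edge of length $\pi/2$ says that its ends are orthogonal. We can therefore \emph{confine} a vertex to a linear subspace $F$, by joining it with such edges to vertices fixed at an orthonormal basis of $F^\perp$.

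\subsection{The alignment linkage}\label{secAlignSph}
Take three vertices in $E$ and a small $\varepsilon>0$. Join all three by edges of length $\pi/2$ to a new vertex confined to $E$. This can be realized exactly when they are collinear in $\R P^2$. Next, join each two of them by a path of two edges, of lengths $\pi/2$ and $\pi/2-\varepsilon$. Such a path can be realized exactly when the distance between its ends lies in $[\varepsilon,\pi-\varepsilon]$. So this linkage forces the three vertices to be aligned in $\R P^2$. It allows all the triples of a given compact set of aligned triples, if $\varepsilon$ is small enough.

\section{Sets contained in a small cap}

Let $p=(e_0+\dots+e_d)/\sqrt{d+1}$, and let $U_R=\{x\in\Sp^d\mid\delta(p,x)\le R\}$. Fix $s>0$ so small that all coordinates are positive on $U_{2s}$.

\begin{prop}\label{propCap}
Theorem~\ref{thmSph} holds when $A\subseteq(U_{2s})^n$.
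\end{prop}

\begin{proof}
Write $A=\pi(B)$ with $B$ compact and algebraic, and let $\pi_1,\dots,\pi_n\colon B\to U_{2s}$ be the components of $\pi$. Put $\nu_1=e_1$, and $\nu_j=e_1+e_j$ for $2\le j\le d$. Apply Proposition~\ref{propNormal} to the positive regular functions
\[ a_{ij}=\frac{\langle\pi_i,\nu_j\rangle}{\langle\pi_i,e_0\rangle},\qquad 1\le i\le n,\quad 1\le j\le d, \]
and apply Proposition~\ref{propStaudt} to the resulting system. Place each fixed vertex at one of the two unit vectors which represent it, and confine the other vertices to $E$. Attach the linkage of Section~\ref{secAlignSph} to each triple; as $B$ is compact, a small enough $\varepsilon$ excludes no solution. Every realization now determines a point $\beta\in B$, and every $\beta$ occurs. The vertex $X_{a_{ij}}$ is proportional to $e_0+a_{ij}(\beta)e_1$.

Add vertices $w_1,\dots,w_n$. For each $i$ and $j$, add a vertex confined to the span of $e_0$ and $\nu_j$, and join it to $X_{a_{ij}}$ and to $w_i$ by edges of length $\pi/2$. The first edge says that this vertex is proportional to $\nu_j-a_{ij}(\beta)e_0$. The second one then says that
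\[ \langle w_i,\ \nu_j-a_{ij}(\beta)e_0\rangle=0. \]
For a given $i$, these $d$ linear equations are independent, and $\pi_i(\beta)$ satisfies them. So they are equivalent to $w_i=\pm\pi_i(\beta)$. Finally, join $w_i$ to a vertex fixed at $p$ by a path of two edges of length $s$. This imposes exactly $w_i\in U_{2s}$, which selects the sign $+$. The set of positions of $(w_1,\dots,w_n)$ is therefore $\pi(B)=A$.
\end{proof}

\section{End of the proof of Theorem~\ref{thmSph}}

Let $R\ge2s$, and assume that the theorem holds for subsets of $(U_R)^n$, for every $n$. We prove it for $A\subseteq(U_{R+s})^n$. Since $U_R=\Sp^d$ for $R\ge\pi$, the theorem will follow from Proposition~\ref{propCap} by induction.

If $\delta(u,v)=s$, there is exactly one point at distance $s$ from $v$ and $2s$ from $u$. It is obtained by extending the geodesic from $u$ through $v$, and equals
\[ h(u,v)=2\cos(s)\,v-u. \]
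Every $x\in U_{R+s}$ has this form with $u,v\in U_R$. Indeed, follow a shortest geodesic from $x$ to $p$, continued beyond $p$ if necessary, and let $v$ and $u$ be its points at times $s$ and $2s$. With $t=\delta(x,p)$, their distances to $p$ are at most $|t-s|$ and $|t-2s|$, and both numbers are at most $\max(t-s,2s)\le R$.

The set
\[ A'=\bigl\{(u_1,v_1,\dots,u_n,v_n)\in(U_R)^{2n}\ \big|\ \delta(u_i,v_i)=s\text{ for all }i,\ \ (h(u_i,v_i))_i\in A\bigr\} \]
is compact and semi-algebraic. By assumption, it is the set of positions of vertices $u_i,v_i$ of some linkage. Add vertices $w_i$, joined to $v_i$ by an edge of length $s$ and to $u_i$ by an edge of length $2s$. These edges say that $w_i=h(u_i,v_i)$, so the set of positions of $(w_1,\dots,w_n)$ is $A$. \qed

\section{Appendix: an obstruction to coverings}

\begin{prop}\label{propObs}
Let $d\ge2$ be even, let $g\neq\pm\mathrm{id}$ be an isometry of $\Sp^d$, and let $A=\{(x,gx)\mid x\in\Sp^d\}$. If $A=\Conf^W_{\Sp^d}(\Li)$, then the restriction map has no continuous section. As $A$ is simply connected, this map is not a covering.
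\end{prop}

\begin{proof}
Write $W=(w_1,w_2)$, and suppose that $\sigma$ is a continuous section. Let $G$ be the set of vertices which can be reached from $w_1$ along edges of length $0$ or $\pi$. In the realization $\sigma(x,gx)$, each vertex of $G$ is at $\pm x$, with a sign independent of $x$. So $G$ contains neither $w_2$ nor a fixed vertex.

An edge leaving $G$ would have its length in $(0,\pi)$. Projecting its other end onto $x^\perp$ would give a continuous tangent vector field on $\Sp^d$ without zeros, which the hairy ball theorem forbids. Hence no edge leaves $G$. We can then rotate $G$ while keeping the other vertices in place, which contradicts $w_2=gw_1$.
\end{proof}

\end{document}
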